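\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\cQ{\mathcal Q}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\sD{\mathscr D}
\def\bE{{\bf E}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\br{{\bf r}}
\def\bg{{\bf g}}
\def\bt{{\bf t}}
\def\bxi{\boldsymbol{\xi}}
\def\wto{\stackrel{w}{\longrightarrow}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{An Elementary Proof of the Temporal Central Limit Theorem for the Multidimensional Adding Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be the product of the von Neumann--Kakutani adding machines in $s$ distinct prime bases, and let $[0,\by)$ be a box whose corner satisfies a mild condition on its digits. Levin proved that for almost every $\bx\in[0,1)^s$ the sum
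\[
\sum_{j=-L}^{L-1}{\bf 1}_{[0,\by)}(T^j\bx)-2Ly_1\cdots y_s ,
\]
with $L$ uniform in $\{0,\dots,N-1\}$, is asymptotically normal with variance of order $\log^sN$. His proof uses the $S$-unit theorem, linear forms in logarithms and a martingale approximation. We give a short proof of the full theorem that uses none of these. Its tools are Parseval's identity, Cramer's rule and the method of moments.
\end{abstract}

\section{Introduction}

Let $p$ be a prime. We expand $x\in[0,1)$ as $\sum_{j\ge1}x_jp^{-j}$, with digits $x_j\in\{0,\dots,p-1\}$ that are not eventually equal to $p-1$. The von Neumann--Kakutani {\bf adding machine} $T_p$ adds $1$ to the first digit and carries to the right:
\[
T_p(x)=(x_k+1)p^{-k}+\sum_{j>k}x_jp^{-j},\qquad k=\min\{j\;|\;x_j\ne p-1\}.
\]
After the countably many points $a/p^j$ are removed, $T_p$ is a bijection.

Fix distinct primes $p_1,\dots,p_s$, and put $p_0=p_1\cdots p_s$ and $T\bx=(T_{p_1}(x_1),\dots,T_{p_s}(x_s))$. The forward orbit of the origin under $T$ is Halton's sequence. For $\by\in[0,1)^s$, let $f$ be the indicator function of the box $[0,y_1)\times\cdots\times[0,y_s)$. We study the local {\bf discrepancy}
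\[
\sD_{\by,\bx}(L)=\sum_{j=-L}^{L-1}f(T^j\bx)-2Ly_1\cdots y_s .
\]

In a {\it temporal} central limit theorem the initial point is fixed and the length of the ergodic sum is random. Beck [Be] proved such a theorem for the rotation by $\sqrt2$, and Dolgopyat and Sarig [DS] developed the general notion. For the one-dimensional adding machine with a random endpoint $y$, see Levin and Merzbach [LM] and, for mixed radices, Avdeeva and Cellarosi [AC]. A fixed box in arbitrary dimension was treated by Levin [Le2], under the following hypothesis.

Let $y_{i,j}$ be the digits of $y_i$ in base $p_i$, let $\kappa_1>0$, and put
\[
J_i=\{j\ge1\;|\;y_{i,j}\ge1\ \text{ and }\ \{y_ip_i^j\}\le1-\kappa_1\}.
\]
The hypothesis is
\begin{equation}\label{hyp}
\kappa_2:=\liminf_{M\to\infty}\ \min_{1\le i\le s}\ \#(J_i\cap[1,M])/M>0 .
\end{equation}
It holds with a suitable $\kappa_1$ when, for instance, each $y_i\in(0,1)$ is rational with denominator prime to $p_i$. Set
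\[
\dot\cH_N(\bx)=\frac1N\sum_{L=0}^{N-1}\sD_{\by,\bx}(L),\qquad
\ddot\cH_N(\bx)=\Big(\frac1N\sum_{L=0}^{N-1}\sD^2_{\by,\bx}(L)\Big)^{1/2}.
\]

\begin{theorem}
Let $s\ge1$, suppose that \eqref{hyp} holds, and let $\theta$ be uniform on $[0,1)$. For almost every $\bx\in[0,1)^s$ we have, as $N\to\infty$,
\[
\sD_{\by,\bx}([\theta N])/\ddot\cH_N(\bx)\wto\cN(0,1),\qquad
\dot\cH_N(\bx)/\ddot\cH_N(\bx)\longrightarrow0,
\]
and, for all $N\ge N_0(\bx)$,
\begin{equation}\label{bounds}
\upsilon\le(\log_2N)^{-s/2}\,\ddot\cH_N(\bx)\le p_0,\qquad\text{where}\quad
\upsilon=\pi^{-1}p_0^{-2-s/2}\kappa_1^s\kappa_2^{s/2}.
\end{equation}
\end{theorem}

This is the theorem of [Le2], where \eqref{bounds} appears with the wider interval $[p_0^{-2}2^{-s/2}\upsilon,\,7p_0^{1+s/2}]$. Levin's proof is the only earlier one known to us. It relies on the $S$-unit theorem of Evertse, Schlickewei and Schmidt [ESS], and so on the Subspace Theorem. It also uses the Baker--W\"ustholz bound for linear forms in logarithms and the martingale central limit theorem.

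We show instead that each moment in $L$ of a truncated Fourier series is concentrated around its mean in $\bx$. Only a polynomial saving in $\log N$ is required, and this has two consequences. First, powers of $\log\log N$ may be lost when we count solutions of unit equations, and a count of that quality follows from Cramer's rule. Second, near-coincidences between frequencies need not be excluded. It is enough that they are rare, and for this we use only that distinct fractions with a common denominator $q$ are at least $1/q$ apart.

Several ingredients are borrowed. The Fourier expansion, its truncation to small numerators, and the use of unit equations to estimate averages over $\bx$ come from [Le2]. Unit equations are also an established tool for central limit theorems in the space variable; see [FP], [Le1], [CC]. Lemma~3 is a weak form of the $S$-unit theorem, which we prove in full. Its first step is a version of the classical gap principle (cf.\ [Ev, \S4]), and its second step is the induction of [ESS, \S4].

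The paper is arranged as follows. In \S2.1 we expand and truncate the discrepancy. The two counting estimates are proved in \S2.2, and the bounds for the variance in \S2.3. In \S2.4 we compute the means of the moments (Lemma~6) and prove their concentration (Lemma~7). The Theorem is deduced in \S2.5.

\section{Proof of the Theorem}

\subsection{Beginning of the proof}

Let $N$ be large, $n=\log_2N$ and $e(t)=\exp(2\pi\sqrt{-1}\,t)$, and let $\|t\|$ be the distance from $t$ to $\ZZ$. We write $\bE_x$ for the integral over $\bx\in[0,1)^s$, and $\bE_\theta$ for the average over $L=[\theta N]\in\{0,\dots,N-1\}$. As usual, $A\ll B$ means $A=O(B)$. We also write
\[
A\lesssim B\qquad\text{if}\qquad A\ll B\log^Cn\quad\text{for some constant }C.
\]
Constants may depend on the primes, on $\kappa_1,\kappa_2$, and on the integers $d$ and $k$ below.

For $\br\in\ZZ^s$ let $P_\br=p_1^{r_1}\cdots p_s^{r_s}$, and let $\cQ=\{P_\br\;|\;r_1,\dots,r_s\ge0\}$. The letter $q$ always denotes an element of $\cQ$. For $Q\ge1$,
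\begin{equation}\label{count}
\#\{q\le Q\}\le(1+\log_2Q)^s,\qquad\#\{Q<q\le2Q\}\le(2+\log_2Q)^{s-1},
\end{equation}
since in the second set $r_2,\dots,r_s$ determine $r_1$.

For $q=P_\br$, define $V_q(\bx)\in\ZZ/q\ZZ$ in terms of the digits $x_{i,j}$ of $x_i$ by
\[
V_q(\bx)\equiv\sum_{1\le j\le r_i}x_{i,j}p_i^{j-1}\pmod{p_i^{r_i}},\qquad1\le i\le s .
\]
The level sets of $V_q$ are $q$ boxes with sides $p_i^{-r_i}$. Moreover $V_q(T\bx)=V_q(\bx)+1$, and $V_{q'}\equiv V_q\pmod q$ if $q$ divides $q'$. Let $\Gamma\subset\RR/\ZZ$ be the group of fractions with denominators in $\cQ$. For $\xi=m/q\in\Gamma$ the function $\chi_\xi(\bx)=e(mV_q(\bx)/q)$ is therefore well defined, and
\begin{equation}\label{char}
\chi_\xi\chi_\eta=\chi_{\xi+\eta},\qquad\chi_\xi\circ T=e(\xi)\chi_\xi,\qquad\bE_x\chi_\xi=0\quad(\xi\ne0).
\end{equation}
The span of the $\chi_\xi$ contains the indicators of all the boxes above. Hence the $\chi_\xi$ form an orthonormal basis of $L^2([0,1)^s)$.

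From now on a nonzero $\xi\in\Gamma$ is written as $m/q$ in lowest terms, with $-q/2<m\le q/2$. Put
\[
\hat f(\xi)=\bE_x(f\overline{\chi_\xi}),\qquad c_\xi=\frac{\hat f(\xi)}{e(\xi)-1},\qquad
a_\xi(L)=c_\xi\big(e(L\xi)-e(-L\xi)\big).
\]
Note that $c_{-\xi}=\overline{c_\xi}$ and $a_{-\xi}=\overline{a_\xi}$. Since $a_\xi(L)=\hat f(\xi)\sum_{j=-L}^{L-1}e(j\xi)$, we have
\begin{equation}\label{fourier}
\sD_{\by,\bx}(L)=\sum_{\xi\ne0}a_\xi(L)\chi_\xi(\bx)\qquad\text{in }L^2([0,1)^s).
\end{equation}

\begin{lemma}
Let $\xi=m/q\ne0$ and $q=P_\br$. Then
\[
|c_\xi|\le\frac{p_0}{4|m|},\qquad|a_\xi(L)|\le p_0\min\Big(\frac1{|m|},\frac{2L}q\Big).
\]
If $|m|=1$ and $r_i\in J_i$ for all $i$, then $|c_\xi|\ge(4\kappa_1)^s/(2\pi p_0^2)$.
\end{lemma}

\begin{proof}
Write $\xi\equiv\sum_iu_i/p_i^{r_i}\pmod1$, where $p_i\nmid u_i$ if $r_i\ge1$. Then $\hat f(\xi)$ is a product of $s$ one-dimensional integrals. The $i$-th equals $y_i$ if $r_i=0$. Otherwise we drop the index $i$ and put $\omega=e(-u/p)\ne1$. The integrand is $\omega^{x_r}$ times a unimodular function of the first $r-1$ digits of $x$. So it has mean zero on every interval $[jp^{1-r},(j+1)p^{1-r})$, and only the interval containing $y$ contributes. Thus the integral has modulus $p^{-r}|S|$, where
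\[
S=\sum_{0\le j<b}\omega^j+\gamma\omega^b,\qquad b=y_r,\quad\gamma=\{yp^r\}.
\]
As $|S|\le p$, we get $|\hat f(\xi)|\le p_0/q$. Together with $|e(\xi)-1|\ge4|m|/q$, this gives the upper bounds.

For the lower bound we use the identity
\[
(1-\omega)S=(1-\gamma)(1-\omega^b)+\gamma(1-\omega^{b+1}).
\]
If $1\le b\le p-1$ and $\gamma\le1-\kappa_1$, the real part of the right side is at least $\kappa_1(1-\cos(2\pi/p))\ge8\kappa_1/p^2$. Hence $|S|\ge4\kappa_1/p^2$ and $|\hat f(\xi)|\ge(4\kappa_1)^s/(p_0^2q)$. Finally, $|e(\pm1/q)-1|\le2\pi/q$.
\end{proof}

We keep the following finite symmetric set of frequencies:
\[
\Lambda=\Lambda_N=\{m/q\in\Gamma\setminus\{0\}\;:\;|m|\le n^2,\ q\le nN\},\qquad
Z(\bx,L)=\sum_{\xi\in\Lambda}a_\xi(L)\chi_\xi(\bx).
\]
The function $Z$ is real.

\begin{lemma}
Uniformly in $0\le L\le N$, we have $\bE_x\big(\sD_{\by,\bx}(L)-Z(\bx,L)\big)^2\ll n^{s-2}$.
\end{lemma}

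\begin{proof}
By \eqref{fourier}, Parseval's identity and Lemma 1, the left side is
\[
\ll\sum_{q\le nN}\ \sum_{m>n^2}\frac1{m^2}+\sum_{q>nN}\ \sum_{m\ge1}\min\Big(\frac1m,\frac Nq\Big)^2
\ll\sum_{q\le nN}\frac1{n^2}+\sum_{q>nN}\frac Nq .
\]
By \eqref{count}, this is $\ll n^{s-2}+n^{-1}\sum_{j\ge0}2^{-j}(n+j)^{s-1}\ll n^{s-2}$.
\end{proof}

\subsection{Diophantine estimates}

Let $\beta_1,\dots,\beta_d$ be nonzero rationals. A solution $(\br_1,\dots,\br_d)\in\ZZ^{sd}$ of
\begin{equation}\label{unit}
\beta_1P_{\br_1}+\cdots+\beta_dP_{\br_d}=1
\end{equation}
is {\it non-degenerate} if no nonempty subsum of the left side vanishes.

\begin{lemma}
For $H\ge2$, equation \eqref{unit} has $O\big((\log H)^{2^{d-1}-1}\big)$ non-degenerate solutions in $[-H,H]^{sd}$. The implied constant depends only on $d$ and the primes.
\end{lemma}

\begin{proof}
Let $A_d(H)$ be the largest number of such solutions, over all equations with at most $d$ terms. Clearly $A_1(H)=1$. Let $d\ge2$.

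{\sf Step 1.} We show that the vectors $(P_{\br_1},\dots,P_{\br_d})$ given by the solutions in $[-H,H]^{sd}$ lie in $O(\log H)$ proper linear subspaces of $\QQ^d$.

A {\it dyadic cube} is a set $(\bg_1,\dots,\bg_d)+[0,\rho)^{sd}$ with $\rho\in\{1,2,4,\dots\}$ and $\bg_j\in\rho\ZZ^s$. Call it {\it full} if it contains $d$ solutions whose vectors are linearly independent. In that case the nonzero numbers $z_j=\beta_jP_{\bg_j}$ satisfy $d$ independent linear equations
\[
P_{\br_1-\bg_1}z_1+\cdots+P_{\br_d-\bg_d}z_d=1
\]
with integer coefficients in $[1,p_0^\rho]$. By Cramer's rule, each $z_j$ is a quotient of two nonzero integers of modulus at most $d!\,p_0^{d\rho}$. Hence
\[
g_{j,i}+{\rm ord}_{p_i}\beta_j={\rm ord}_{p_i}z_j=O(\rho)\qquad\text{for all }i,j .
\]
Since $\rho$ divides $g_{j,i}$, there are only $O(1)$ full cubes of each side $\rho$.

Cover $[-H,H]^{sd}$ by $2^{sd}$ dyadic cubes of side at most $2H$. Split each full cube into $2^{sd}$ cubes of half the side, and repeat. A cube of side $1$ is not full, so the process ends with $O(\log H)$ cubes, none of them full. Each gives one proper subspace.

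{\sf Step 2.} Fix one of these subspaces, and a nontrivial rational relation $\sum_j\lambda_jP_{\br_j}=0$ that holds on it. For each solution in the subspace, choose a minimal nonempty set $I\subset\{j\;|\;\lambda_j\ne0\}$ with $\sum_{j\in I}\lambda_jP_{\br_j}=0$. Then $\#I\ge2$. There are fewer than $2^d$ possible sets, so we may fix $I$ and two distinct indices $h,l\in I$. By minimality, the differences $\br_j-\br_l$ form a non-degenerate solution of
\[
\sum_{j\in I\setminus\{l\}}(-\lambda_j/\lambda_l)P_{\br_j-\br_l}=1 .
\]
So $\bt=\br_h-\br_l$ takes at most $A_{d-1}(2H)$ values. Once $\bt$ is fixed, the terms $h$ and $l$ of \eqref{unit} merge into $(\beta_hP_\bt+\beta_l)P_{\br_l}$. If the original solution is non-degenerate, the new coefficient is nonzero, and we obtain a non-degenerate solution of an equation with $d-1$ terms. Therefore
\[
A_d(H)\ll\log H\cdot A_{d-1}(2H)\,A_{d-1}(H),
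\]
and the lemma follows by induction.
\end{proof}

The {\it weight} of $\xi=m/q\in\Lambda$ is $w(\xi)=1/|m|\le1$, and the weight $w(\bxi)$ of a tuple $\bxi$ is the product of the weights of its entries. By Lemma 1 and \eqref{count},
\begin{equation}\label{weight}
|c_\xi|\ll w(\xi),\qquad|a_\xi(L)|\ll w(\xi),\qquad\sum_{\xi\in\Lambda}w(\xi)\lesssim n^s .
\end{equation}
Call a tuple of elements of $\Lambda$ {\it irreducible} if its sum is zero in $\Gamma$ and no nonempty proper subsum is. Every tuple with sum zero can be partitioned into irreducible blocks. Each block has at least two entries, and a block with two entries is a {\it pair} $(\xi,-\xi)$.

\begin{corollary}
For each $d\ge2$, the irreducible tuples in $\Lambda^d$ have total weight $\lesssim n^s$.
\end{corollary}

\begin{proof}
Write $\xi_j=m_j/q_j$. Fix $\xi_d$, the numerators $m_1,\dots,m_{d-1}$, and the integer $t=\sum_jm_j/q_j$, which satisfies $|t|\le d$. Dividing
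\[
m_1/q_1+\cdots+m_{d-1}/q_{d-1}=t-m_d/q_d
\]
by its nonzero right side, we get an equation of the form \eqref{unit}. No subsum vanishes, and the exponents lie in $[-2n,0]$. By Lemma 3 there are $\lesssim1$ choices of $q_1,\dots,q_{d-1}$. It remains to sum over $t$, over the numerators, using $\sum_{m\le n^2}1/m\lesssim1$, and over $\xi_d$, using \eqref{weight}.
\end{proof}

Summing a geometric series gives
\begin{equation}\label{kernel}
|\bE_\theta\,e(Lt)|\le K(t):=\min\Big(1,\frac1{2N\|t\|}\Big).
\end{equation}
The next lemma says that inserting a factor $K$ in the sum in \eqref{weight} saves a factor $n$.

\begin{lemma}
Uniformly in $\eta\in\RR$, we have $\sum_{\xi\in\Lambda}w(\xi)K(\eta\pm\xi)\lesssim n^{s-1}$.
\end{lemma}

\begin{proof}
Write $\xi=m/P_\br$, and fix $m$ and $r_2,\dots,r_s$. There remain $O(n)$ frequencies, and each of their denominators divides the next. Only $O(\log n)$ of the denominators lie in $(N,nN]$. The other frequencies have a common denominator at most $N$, so they are at least $1/N$ apart in $\RR/\ZZ$. For each integer $j\ge0$, at most two of them satisfy $j\le N\|\eta\pm\xi\|<j+1$. As there are $O(n)$ terms, the sum of $K(\eta\pm\xi)$ over $r_1$ is $O(\log n)$. Now sum over $m$ with weight $1/|m|$, and over the $O(n^{s-1})$ choices of $r_2,\dots,r_s$.
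\end{proof}

\subsection{Upper and lower bounds of the variance}

The asymptotic variance will be
\[
\sigma_N^2=2\sum_{\xi\in\Lambda_N}|c_\xi|^2 .
\]

\begin{lemma}
For large $N$ we have $2\upsilon\le n^{-s/2}\sigma_N\le\frac23p_0$. Moreover, $\sigma_{N'}/\sigma_N\to1$ as $N\to\infty$, uniformly in $N\le N'\le2N$.
\end{lemma}

\begin{proof}
By Lemma 1 and \eqref{count},
\[
\sigma_N^2\le2\,\#\{q\le nN\}\sum_{m\ne0}\frac{p_0^2}{16m^2}\le\Big(\frac{\pi^2}{24}+o(1)\Big)p_0^2n^s ,
\]
and $\pi^2/24<4/9$.

By \eqref{hyp}, at least $(1-o(1))(\kappa_2n/p_0)^s$ vectors $\br$ satisfy $r_i\in J_i\cap[1,n/p_0]$ for all $i$. For these, $P_\br\le p_0^{n/p_0}\le N$. So $\pm1/P_\br$ belong to $\Lambda$, and they are distinct unless $P_\br=2$. Lemma 1 gives
\[
\sigma_N^2\ge(4-o(1))\Big(\frac{\kappa_2n}{p_0}\Big)^s\frac{(4\kappa_1)^{2s}}{4\pi^2p_0^4}=(16^s-o(1))\,\upsilon^2n^s .
\]

Finally, $\Lambda_N\subset\Lambda_{N'}$. An element of $\Lambda_{N'}\setminus\Lambda_N$ has $q\le4nN$, and either $q>nN$ or $|m|>n^2$. Hence $0\le\sigma_{N'}^2-\sigma_N^2\ll n^{s-1}$, by Lemma 1 and \eqref{count}.
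\end{proof}

\subsection{Moment estimates}

Fix an integer $k\ge1$ and put $M_k(\bx)=\bE_\theta Z(\bx,L)^k$. Let $\mu_k$ be the number of partitions of $\{1,\dots,k\}$ into two-element sets. This is the $k$-th moment of $\cN(0,1)$, and it is zero for odd $k$.

\begin{lemma}
We have $|\bE_xM_k-\mu_k\sigma_N^k|\lesssim n^{(sk-1)/2}$.
\end{lemma}

\begin{proof}
Let $v(L)=\sum_{\xi\in\Lambda}a_\xi(L)a_{-\xi}(L)=\sum_{\xi\in\Lambda}|a_\xi(L)|^2$. By \eqref{char},
\[
\bE_xZ(\bx,L)^k=\sum_{\substack{\bxi\in\Lambda^k\\ \xi_1+\cdots+\xi_k=0}}a_{\xi_1}(L)\cdots a_{\xi_k}(L).
\]
If each tuple is instead counted once for each of its partitions into pairs $(\xi,-\xi)$, the sum becomes $\mu_kv(L)^{k/2}$. The difference comes from two kinds of tuples.

A tuple with no such partition splits into at most $(k-1)/2$ irreducible blocks. By Corollary 1, these tuples have total weight $\lesssim n^{s(k-1)/2}$. In a tuple with two different such partitions, the entries take at most $k/2-1$ values up to sign. By \eqref{weight}, these tuples have total weight $\lesssim n^{s(k/2-1)}$. Hence, uniformly in $L$,
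\begin{equation}\label{wick}
|\bE_xZ(\bx,L)^k-\mu_kv(L)^{k/2}|\lesssim n^{s(k-1)/2}.
\end{equation}
For odd $k$ it remains only to average over $L$.

Let $k$ be even. By the symmetry of $\Lambda$,
\[
v(L)=\sigma_N^2-2\sum_{\xi\in\Lambda}|c_\xi|^2e(2L\xi),\qquad\text{so}\quad0\le v(L)\le2\sigma_N^2\ll n^s .
\]
Since $K(2t)\le K(t)+K(t+1/2)$, we obtain from \eqref{weight}, \eqref{kernel} and Lemma 4
\[
\bE_\theta(v(L)-\sigma_N^2)^2\ll\sum_{\xi,\eta\in\Lambda}w(\xi)w(\eta)K(2\xi+2\eta)\lesssim n^{2s-1}.
\]
Therefore $\bE_\theta|v(L)^{k/2}-\sigma_N^k|\ll n^{s(k/2-1)}\bE_\theta|v(L)-\sigma_N^2|\lesssim n^{(sk-1)/2}$. Averaging \eqref{wick} over $L$ completes the proof.
\end{proof}

\begin{lemma}
We have $\bE_x(M_k-\bE_xM_k)^{10}\lesssim n^{5sk-2}$.
\end{lemma}

\begin{proof}
By \eqref{char},
\[
M_k-\bE_xM_k=\sum_{\substack{\bxi\in\Lambda^k\\ \xi_1+\cdots+\xi_k\ne0}}\bE_\theta\big(a_{\xi_1}(L)\cdots a_{\xi_k}(L)\big)\,\chi_{\xi_1+\cdots+\xi_k}.
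\]
By \eqref{weight} and \eqref{kernel}, the coefficient indexed by $\bxi$ is $O(w(\bxi)\Phi(\bxi))$, where
\[
\Phi(\bxi)=2^{-k}\sum_{\pm}K(\pm\xi_1\pm\cdots\pm\xi_k)\le1
\]
and the sum runs over all choices of signs. Raising to the tenth power and integrating, we get
\begin{equation}\label{array}
\bE_x(M_k-\bE_xM_k)^{10}\ll\sum\ \prod_{i=1}^{10}w(\bxi_i)\Phi(\bxi_i).
\end{equation}
Here the sum is over the arrays with rows $\bxi_1,\dots,\bxi_{10}\in\Lambda^k$ in which the sum of all entries is zero and no row has sum zero.

Each such array can be partitioned into irreducible blocks, and then no row is a union of blocks. There are $O(1)$ partitions of the $10k$ positions. So we may fix one in which every block has at least two positions and no row is a union of blocks. Let $\nu\le5k$ be the number of its blocks. It suffices to bound the sum of the products in \eqref{array} when the blocks run independently over all irreducible tuples.

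{\sf Case $\nu\le5k-2$.} We use $\Phi\le1$. By Corollary 1, the sum is $\lesssim n^{s\nu}\le n^{5sk-2}$.

{\sf Case $\nu\ge5k-1$.} Now $\sum_B(\#B-2)=10k-2\nu\le2$, where $B$ runs over the blocks. So the blocks that are not pairs occupy at most six positions, and there are four rows that meet only pairs. None of these rows is a union of blocks, so each contains exactly one entry of some pair. Choose one of the four rows, say row $i$, and such a pair $B$ for it. As $B$ meets only two rows, we can choose among the four a row $i'$ that does not meet $B$. Let $B'$ be a pair with exactly one entry in row $i'$; then $B'\ne B$.

Use $\Phi\le1$ in the other eight rows, and sum first over the value $(\xi,-\xi)$ of $B$. The factor $\Phi(\bxi_{i'})$ does not involve $\xi$, while $\Phi(\bxi_i)$ is an average of terms $K(\eta\pm\xi)$ with $\eta$ independent of $\xi$. By Lemma 4,
\[
\sum_{\xi\in\Lambda}w(\xi)^2\,\Phi(\bxi_i)\lesssim n^{s-1},
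\]
uniformly in the other blocks. Next sum over $B'$ in the same way, using $\Phi(\bxi_{i'})$. Corollary 1 applies to the remaining $\nu-2$ blocks. The total is $\lesssim n^{2(s-1)+s(\nu-2)}\le n^{5sk-2}$.
\end{proof}

\subsection{End of the proof}

We recall the method of moments.

\begin{theoremA}[{[Bi, Theorem 30.2]}]
Let $X_1,X_2,\dots$ be real random variables with finite moments of all orders. If $\bE X_j^k\to\mu_k$ as $j\to\infty$ for every $k\ge1$, then $X_j\wto\cN(0,1)$.
\end{theoremA}

First let $N$ run through the sequence $N_j=[2^{j^{2/3}}]$, so that $n\sim j^{2/3}$ and $N_{j+1}/N_j\to1$. By Lemmas 2, 5 and 7, for each $k$,
\[
\bE_x\bigg[\frac{\bE_\theta(\sD_{\by,\bx}(L)-Z(\bx,L))^2}{\sigma_N^2}+\Big(\frac{M_k-\bE_xM_k}{\sigma_N^k}\Big)^{10}\bigg]\lesssim n^{-2}.
\]
The series $\sum_jj^{-4/3}\log^Cj$ converges. Hence, for almost every $\bx$ and all $k$, the nonnegative expression in square brackets is summable over $j$, and so tends to $0$. Fix such an $\bx$.

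By Lemmas 5 and 6, $M_k(\bx)/\sigma_N^k\to\mu_k$ for every $k$. By Theorem A, $Z/\sigma_N\wto\cN(0,1)$, and the case $k=2$ gives $\bE_\theta(Z/\sigma_N)^2\to1$. Since $(\sD_{\by,\bx}-Z)/\sigma_N\to0$ in $L^2(d\theta)$, we conclude that
\begin{equation}\label{final}
\sD_{\by,\bx}([\theta N])/\sigma_N\wto\cN(0,1),\qquad\ddot\cH_N(\bx)/\sigma_N\longrightarrow1
\end{equation}
along the sequence $N_j$.

Now let $N_j\le N\le N_{j+1}$. The laws of $[\theta N]$ and $[\theta N_j]$ are at total variation distance $1-N_j/N\to0$. By Lemma 5, $\sigma_{N_j}\sim\sigma_N\sim\sigma_{N_{j+1}}$. By the definition of $\ddot\cH_N$,
\[
N_j\ddot\cH_{N_j}^2(\bx)\le N\ddot\cH_N^2(\bx)\le N_{j+1}\ddot\cH_{N_{j+1}}^2(\bx).
\]
Thus \eqref{final} holds as $N\to\infty$ through all integers.

The first assertion of the Theorem follows from \eqref{final}, and \eqref{bounds} follows from \eqref{final} and Lemma 5. The variables $\sD_{\by,\bx}([\theta N])/\ddot\cH_N(\bx)$ have second moment $1$, so they are uniformly integrable. Their means $\dot\cH_N(\bx)/\ddot\cH_N(\bx)$ therefore tend to the mean of $\cN(0,1)$, which is $0$. This completes the proof of the Theorem. \qed

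\bigskip
\noindent{\bf Bibliography.}
\medskip

[AC] Avdeeva, M., Cellarosi, F., Temporal central limit theorem for mixed-radix odometer discrepancy, arXiv:2610.34243.

[Be] Beck, J., Randomness of the square root of $2$ and the giant leap, Parts 1 and 2, Period. Math. Hungar., 60 (2010), 137--242, and 62 (2011), 127--246.

[Bi] Billingsley, P., Probability and Measure, Third edition, Wiley, New York, 1995.

[CC] Cohen, G., Conze, J.-P., Central limit theorem for commutative semigroups of toral endomorphisms, arXiv:1304.4556.

[DS] Dolgopyat, D., Sarig, O., Temporal distributional limit theorems for dynamical systems, J. Stat. Phys., 166 (2017), 680--713.

[Ev] Evertse, J.-H., On the Quantitative Subspace Theorem, arXiv:1008.2268.

[ESS] Evertse, J.-H., Schlickewei, H.P., Schmidt, W.M., Linear equations in variables which lie in a multiplicative group, Ann. of Math., 155 (2002), 807--836.

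[FP] Fukuyama, K., Petit, B., Le th\'eor\`eme limite central pour les suites de R.~C.~Baker, Ergodic Theory Dynam. Systems, 21 (2001), 479--492.

[Le1] Levin, M.B., Central limit theorem for $\ZZ_+^d$-actions by toral endomorphisms, Electron. J. Probab., 18 (2013), no. 35, 42 pp.

[Le2] Levin, M.B., Temporal central limit theorem for a multidimensional adding machine, Unif. Distrib. Theory, 20 (2025), no. 1, 178--223. The statement is quoted from arXiv:2001.00796.

[LM] Levin, M.B., Merzbach, E., Central limit theorems for the ergodic adding machine, Israel J. Math., 134 (2003), 61--92.

\end{document}
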